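\documentclass[showpacs,preprintnumbers]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\rc}{r_{\rm c}}
\newcommand{\ac}{a_{\rm c}}
\newcommand{\Jc}{J_{\rm c}}
\newcommand{\Mc}{\dot M_{\rm c}}
\begin{document}

\title{Lorentz breaking and the uniqueness of steady accretion onto a Schwarzschild-like black hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study steady, isentropic, irrotational accretion onto the Schwarzschild-like black hole of bumblebee gravity, with no spatial symmetry imposed on the flow. At fixed horizon area the Lorentz-breaking parameter $l$ drops out of the spherical accretion rate, but its sign decides whether the ambient gas determines the flow. For $l\ge0$, including the Schwarzschild case, we prove that every shock-free flow which is regular at the horizon and at rest at infinity is the Michel flow. No smallness or decay rate is assumed. For $l>0$ it is enough that the flow be subsonic at infinity. For $-1<l<0$ uniqueness fails: we construct non-spherical transonic solutions of the full nonlinear equations with the same asymptotic state, and their accretion rates fill an interval below the Michel rate. We compute the leading deficit in the rate and find the sharp decay condition that restores uniqueness. The results cover polytropes with $1<\gamma\le2$ at any temperature.
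\end{abstract}

\maketitle

\section{Introduction}

Estimates of the growth and luminosity of a black hole usually assume that the state of the distant gas fixes the accretion rate. This goes back to the spherical solutions of Bondi \cite{Bondi} and Michel \cite{Michel}. Linear perturbations of the Michel flow were studied by Moncrief \cite{Moncrief}. Its existence and uniqueness among radial flows were proved in \cite{CS,CMS}, and exact polytropic rates are given in \cite{RBS,ATSL}. Less is known without spherical symmetry. There are exact solutions for the stiff fluid $p=\rho$, whose equation is linear \cite{PST}, first-order expansions for slowly moving or rotating black holes \cite{BP}, constraints on the sonic surface of axisymmetric flows \cite{FR}, and simulations in which a small anisotropy at the outer boundary produces bipolar outflows \cite{ATH}.

Casana et al.\ \cite{Casana} found a Schwarzschild-like black hole in which a parameter $l$ measures the spontaneous breaking of Lorentz symmetry. Yang, Gao, Zheng and Wu \cite{YGZW} studied spherical accretion onto it. For a cold polytrope with $1<\gamma<5/3$ they obtained a rate proportional to $(1+l)^{-1/2}$, with unchanged compression and temperature. Later work treats a Vlasov gas \cite{CY}, fluids around Kalb--Ramond black holes \cite{Cordeiro}, and general static spherical metrics \cite{BC}. All these fluid calculations prescribe a radial flow. To our knowledge it has not been shown, even for $l=0$, that a transonic flow of gas at rest at infinity must be radial.

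We settle this question for shock-free potential flows and every $l>-1$. Let $V$ be the speed of the gas relative to static observers, $a$ the speed of sound and $\Mc$ the Michel rate. Define $\nu_j\ge0$ by
\begin{equation}\label{nu}
\nu_j(\nu_j+1)=\Lambda_j\equiv(1+l)j(j+1),\qquad j=0,1,2,\dots
\end{equation}
For the accretion flows and equations of state defined in section II, with a given Bernoulli constant, we prove the following.
\begin{itemize}
\item[(A)] If $l\ge0$, the only accretion flow with $V\to0$ at infinity is the Michel flow.
\item[(B)] If $l>0$, the only accretion flow with $\limsup_{r\to\infty}V/a<1$ is the Michel flow. In particular there is no steady subsonic wind past the black hole.
\item[(C)] If $-1<l<0$, the Michel flow belongs to a continuous family of distinct accretion flows with $V\to0$, having $d=\sum_{j\ge1,\ \Lambda_j<2}(2j+1)\ge3$ parameters. All other members are non-spherical and accrete more slowly. Their rates fill an interval below $\Mc$ and obey Eq.~(\ref{deficit}).
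\item[(D)] If $-1<l<0$, the only accretion flow with $V=o(r^{\nu_1-1})$ is the Michel flow. This becomes false if $o$ is replaced by $O$.
\end{itemize}
We also point out that the factor $(1+l)^{-1/2}$ of \cite{YGZW} is absent from the invariant particle flux.

Section II sets up the equations. Section III collects what we need about critical points. Section IV proves (A) and (B), and section V proves (C) and (D). Section VI applies the results to a polytropic gas, and section VII discusses their scope.

\section{Basic equations for accretion}

In units $G=c=1$ the black hole of \cite{Casana} is
\begin{equation}\label{metric}
ds^2=-f\,dt^2+\lambda^2f^{-1}dr^2+r^2d\Omega^2,\qquad f=1-\frac{2M}{r},\qquad\lambda=\sqrt{1+l}.
\end{equation}
The gas is an isentropic perfect fluid, minimally coupled to this metric and without back-reaction. It has particle mass $m_0$, number density $n$ and enthalpy per particle $h=(\rho+p)/n$. We write
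\begin{equation}
a^2=\frac{d\ln h}{d\ln n},\qquad W=\frac{d\ln a}{d\ln n}.
\end{equation}
A steady irrotational flow with Bernoulli constant $E$ has the form \cite{Moncrief}
\begin{equation}\label{pot}
hu_\alpha=-E\,\partial_\alpha\left[t+\lambda\Phi(r,\theta,\phi)\right],
\end{equation}
which satisfies the Euler equation $u^\alpha\nabla_{[\alpha}(hu_{\beta]})=0$ identically. We make two assumptions on the equation of state.
\begin{itemize}
\item[(H1)] The function $n(h)$ is smooth and positive for $h>h_{\min}$, where $0\le h_{\min}<E$. Moreover $0<a<1$, $W\ge0$, and $n/h\to0$ as $h\to h_{\min}$.
\item[(H2)] The equation $h^2=E^2(1+3a^2)$ has exactly one root $h_{\rm c}$, and $\Theta\equiv1+3\ac^2-3W_{\rm c}>0$ there.
\end{itemize}
Both hold if $p/\rho$ is a constant between $0$ and $1$. We verify them for polytropes in section VI.

Let $D$, $\Delta$ and $\langle\cdot\rangle$ denote the gradient, Laplacian and mean on the unit sphere. The normalization of $u^\alpha$ gives
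\begin{equation}\label{bern}
h^2=\frac{E^2(1-V^2)}{f},\qquad V^2=w^2+\frac{(1+l)f}{r^2}|D\Phi|^2,\qquad w=f\Phi_r ,
\end{equation}
where $w$ is the inward velocity measured by static observers. If $V\to0$ at infinity, then $h\to E$ and $n\to n_\infty\equiv n(E)$. Limits at infinity are always meant uniformly in the angles.

Put $s(h)=En/h$. This function is strictly increasing, since $d\ln s/d\ln h=a^{-2}-1$. The volume element is $\lambda r^2\sin\theta$ and $nu^r=-sw/\lambda$, so particle conservation becomes
\begin{equation}\label{cont}
\partial_r(r^2sw)+(1+l)\,D\cdot(sD\Phi)=0 .
\end{equation}
The rest mass crossing any sphere per unit time $t$ is
\begin{equation}\label{rate}
\dot M=-4\pi m_0\lambda r^2\langle nu^r\rangle=4\pi m_0r^2\langle sw\rangle .
\end{equation}
For a radial flow, $l$ disappears from the equation for $\Phi$ and from the rate. The quantity $4\pi r^2m_0n|u^r|$ used in \cite{YGZW} omits the factor $\lambda$ of the volume element, which is kept, for example, in \cite{BC}. It equals $\dot M/\lambda$, and this accounts for the factor $(1+l)^{-1/2}$.

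The advanced time is $t+\lambda r_*$, where $dr_*/dr=1/f$. Regularity at the future horizon therefore concerns $\chi=\Phi-r_*$, in terms of which
\begin{equation}\label{chi}
w=1+f\chi_r,\qquad \frac{h^2}{E^2}=-2\chi_r-f\chi_r^2-\frac{1+l}{r^2}|D\chi|^2 .
\end{equation}
By an \emph{accretion flow} we mean a solution of (\ref{cont}) for which $\chi$ is $C^2$ and $h>h_{\min}$ on $r\ge2M$. Potentials differing by a constant are identified. Every accretion flow has $w\to1$ uniformly as $r\to2M$. We assume nothing about its sonic surfaces, and it may contain stagnation points and regions of outflow.

\section{Conditions for critical accretion}

The radial solutions are well known \cite{Michel,CS,CMS}. We derive their properties in the form needed below. A radial solution satisfies $F(r,w)=J$ for a constant $J$, where
\begin{equation}\label{F}
F(r,w)=r^2w\,s\Big(E\sqrt{(1-w^2)/f}\Big),\qquad F_w=r^2s\,\frac{1-w^2/a^2}{1-w^2}.
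\end{equation}
Fix $r>2M$ and let $w\ge0$. By (H1), $F$ vanishes at both ends of the allowed interval of $w$, and $w/a$ increases with $w$. Hence $F$ has a single maximum $F_*(r)$, attained at the sonic state $w=a$. The enthalpy $h_*(r)$ of this state obeys $h_*^2/(1-a^2)=E^2/f$, so it decreases with $r$. It stays away from $h_{\min}$ as $r\to\infty$, because $F_*/r^2$ does not tend to zero.

Differentiation along the sonic curve gives
\begin{equation}
\frac{F_*'}{F_*}=\frac{1-a^2}{2rfa^2}\left[\frac{E^2(1+3a^2)}{h_*^2}-1\right].
\end{equation}
By (H2) the bracket is negative for $h_*>h_{\rm c}$ and positive for $h_*<h_{\rm c}$. Thus $F_*$ decreases to a minimum $\Jc$ at a radius $\rc$ and then increases, where
\begin{equation}\label{crit}
\rc=\frac{(1+3\ac^2)M}{2\ac^2},\qquad f_{\rm c}=\frac{1-\ac^2}{1+3\ac^2},\qquad
\Mc\equiv4\pi m_0\Jc=\pi m_0n_{\rm c}M^2\,\frac{(1+3\ac^2)^{3/2}}{\ac^3}.
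\end{equation}
Using $da^2/d\ln h=2W$, we find at this point
\begin{equation}\label{second}
\frac{F_{ww}}{\Jc}=-\frac{2(1-\ac^2+W_{\rm c})}{\ac^2(1-\ac^2)^2},\qquad
\frac{F_*''}{\Jc}=\frac{2\Theta}{\rc^2(1-\ac^2+W_{\rm c})}.
\end{equation}
So $(\rc,\ac)$ is a nondegenerate saddle of $F$. By the Morse lemma the level set $F=\Jc$ consists of two smooth graphs over $r$, along which $dF_w/dr=\pm\sqrt{-F_{ww}F_*''}$ at $\rc$. The upper sign defines the Michel flow, whose quantities carry a bar. It is subsonic for $r>\rc$ and supersonic for $r<\rc$.

The implicit function theorem shows that $r^2\bar w$ is smooth in $1/r$ at infinity. Next, $F_*\le r^2\sup s$ and $F_*$ decreases on $(2M,\rc)$, so
\begin{equation}\label{sups}
\Jc<4M^2\sup s\le\infty .
\end{equation}
The equation $r^2s(h)\sqrt{1-fh^2/E^2}=\Jc$ therefore has a smooth solution near $r=2M$. It is supersonic, so it equals $\bar h$. Then $\bar\chi_r=-\bar h^2/[E^2(1+\bar w)]$ is smooth as well. The Michel flow is thus an accretion flow, and it extends supersonically to some $r_0<2M$.

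Three further facts will be used.

First, for $0<J<\Jc$ the subsonic root $w_J$ of $F=J$ is smooth on all of $r>2M$, and it is $O(r^{-2})$ at infinity. Put $\Phi_J=-\int_r^\infty w_Jf^{-1}dr$, and normalize $\bar\Phi$ in the same way. Then
\begin{equation}\label{barrier}
\limsup_{r\to2M}w_J<1,\qquad \lim_{J\to\Jc}\Phi_J=\bar\Phi\quad\text{on }r\ge\rc .
\end{equation}
The second statement is monotone convergence. For the first, use (\ref{sups}) to choose $w_1<1$ with $4M^2w_1\sup s>J$. Near the horizon $F(r,w_1)>J$, so $w_J<w_1$.

Second, the local mass flux is largest at the sonic speed, as noted for Newtonian flows in \cite{FR}. Since $V\ge|w|$ and $s$ is increasing, any flow has $r^2sw\le F(r,|w|)\le F_*(r)$. Evaluating (\ref{rate}) at $\rc$ gives
\begin{equation}\label{bound}
\dot M\le\Mc ,
\end{equation}
with strict inequality unless $D\Phi=0$ on the sphere $r=\rc$.

Third, the linearization of (\ref{cont}) about the Michel flow is $\partial_r(A\psi_r)+B\Delta\psi=0$, where
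\begin{equation}\label{AB}
A=f\bar F_w=r^2\bar s\,\frac{E^2}{\bar h^2}\Big(1-\frac{\bar w^2}{\bar a^2}\Big),\qquad B=(1+l)\bar s,\qquad
A'(\rc)=\frac{2\rc s_{\rm c}\sqrt\Theta}{1+3\ac^2}.
\end{equation}
The last value follows from (\ref{second}). Dividing by $B$ and setting $y=\ln r$, we obtain the operator
\begin{equation}\label{L}
L=\alpha\,\partial_y^2+\beta\,\partial_y+\Delta,\qquad\alpha=\frac{A}{r^2B},\qquad\beta=\frac{rA'-A}{r^2B}.
\end{equation}
Here $\alpha$ has the sign of $y-y_{\rm c}$, and $\beta=\alpha_y>0$ at $y_{\rm c}$. Both coefficients are smooth in $1/r$ on $[0,1/r_0]$ and equal $1/(1+l)$ at infinity.

\section{Uniqueness of the critical flow}

We first prove uniqueness when the velocity decays rapidly. We then show that this decay is automatic for $l\ge0$. The maximum principles and interior elliptic estimates used here can be found in \cite{GT}.

It is convenient to introduce the rescaled optical metric
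\begin{equation}
\hat g=\frac{dr^2}{f^2}+\frac{r^2}{(1+l)f}\,d\Omega^2 .
\end{equation}
From now on $\nabla$ is its connection. Put $P=V^2=|\nabla\Phi|^2$, $H=\nabla^2\Phi$ and $\sigma(r,P)=fs$. Equation (\ref{cont}) reads $\nabla\cdot(\sigma\nabla\Phi)=0$, or
\begin{equation}\label{nondiv}
\mathcal A^{ij}H_{ij}+\sigma_r\nabla r\cdot\nabla\Phi=0,\qquad\mathcal A^{ij}=\sigma\hat g^{ij}+2\sigma_P\nabla^i\Phi\nabla^j\Phi .
\end{equation}
The eigenvalues of $\mathcal A/\sigma$ are $1$, $1$ and $(1-V^2/a^2)/(1-V^2)$.

Suppose that $\limsup V/a<1$. For large $r$ we have $h_*\le h\le E/\sqrt f$, the equation is uniformly elliptic, and $\sigma$ is smooth in $(1/r,P)$. Apply the De Giorgi--Nash and Schauder estimates to the rescaled potentials $\Phi(Rr,\theta,\phi)/R$ on a fixed annulus. They show that $\Phi$ is smooth for large $r$, with
\begin{equation}\label{interior}
|\nabla^k\Phi|\le C_kr^{1-k},\qquad k\ge1 .
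\end{equation}

\subsection{Flows with rapidly decaying velocity}

The type of Eq.~(\ref{cont}) is not known along a general flow. We avoid this difficulty by taking the principal part from a radial solution $\Psi$. Write (\ref{cont}) as $C^{ij}(\nabla\Phi)\nabla_i\nabla_j\Phi+C(\nabla\Phi)=0$, suppressing the dependence on position. The difference $\psi=\Phi-\Psi$ satisfies
\begin{equation}\label{subtract}
C^{ij}(\nabla\Psi)\nabla_i\nabla_j\psi+\left[C^{ij}(\nabla\Phi)-C^{ij}(\nabla\Psi)\right]H_{ij}+C(\nabla\Phi)-C(\nabla\Psi)=0 .
\end{equation}
By (\ref{bern}) the allowed gradients at each point form a ball. We can therefore write the differences as integrals along the segment from $\nabla\Psi$ to $\nabla\Phi$. After division by a positive function this gives
\begin{equation}\label{diff}
\alpha_\Psi\psi_{yy}+\Delta\psi+b\,\psi_y+\bm b\cdot D\psi=0 ,
\end{equation}
where $b$ and $\bm b$ are continuous, and $\alpha_\Psi=fF_w/[(1+l)r^2s]$ is evaluated on $\Psi$. Thus (\ref{diff}) is elliptic wherever $\Psi$ is subsonic, whatever the Mach number of $\Phi$.

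Now let $l>-1$, and let $\Phi$ be an accretion flow with $V=O(r^{-1-\epsilon})$ for some $\epsilon>0$. Then $\Phi$ has a limit at infinity, which we take to be zero.

\emph{Step 1: a one-sided bound.} Let $0<J<\Jc$. The function $\Phi-\Phi_J$ solves an elliptic equation (\ref{diff}) on $r>2M$ and tends to zero at infinity. Its radial derivative $(w-w_J)/f$ is positive near the horizon, by (\ref{chi}) and (\ref{barrier}). If the function were positive somewhere, it would attain a positive interior maximum, which the strong maximum principle forbids. Hence $\Phi\le\Phi_J$. Letting $J\to\Jc$ gives
\begin{equation}
\psi\equiv\Phi-\bar\Phi\le0\qquad\text{for }r\ge\rc .
\end{equation}

\emph{Step 2: the region $r>\rc$.} Here the Michel flow is subsonic, so either $\psi\equiv0$ or $\psi<0$ throughout. Suppose that $\psi<0$. We have $\sigma_r=O(r^{-2})$, $\bar w=O(r^{-2})$ and $V|H|=O(r^{-2})$. For large $r$, subtracting the two copies of (\ref{nondiv}) as in (\ref{subtract}) therefore gives
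\begin{equation}
\left[\hat g^{ij}+O(r^{-4})\right]\nabla_i\nabla_j\psi+O(r^{-2})\cdot\nabla\psi=0 .
\end{equation}
This operator maps $r^{-1}+r^{-3/2}$ to $\frac34r^{-7/2}+O(r^{-4})$, which is positive for large $r$. Comparison outside a large sphere yields $\psi\le-\delta/r$ for some $\delta>0$.

On the other hand, $s=s(E/\sqrt f)+O(V^2)$ and $r^2V^3\to0$. Equation (\ref{rate}) then gives $r^2\langle\Phi\rangle'\to\dot M/(4\pi m_0n_\infty)$. The same holds for the Michel flow, so by (\ref{bound})
\begin{equation}
\lim_{r\to\infty}r\langle\psi\rangle=\frac{\Mc-\dot M}{4\pi m_0n_\infty}\ge0 .
\end{equation}
This is a contradiction. Hence $\psi\equiv0$ for $r\ge\rc$.

\emph{Step 3: the region $r<\rc$.} Since $\psi$ is $C^2$, it vanishes at $\rc$ together with its first and second derivatives. On that sphere the coefficients of (\ref{diff}) are those of the linearization, so $b=\alpha_y>0$ there. Fix $y_1$ with $\ln2M<y_1<y_{\rm c}$. Multiply (\ref{diff}) by $e^{Ny}\psi_y$ and integrate over $[y_1,y_{\rm c}]\times S^2$:
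\begin{equation}\label{energy}
\int e^{Ny}\left[\Big(b-\frac{\alpha_y}2-\frac{N\alpha}2\Big)\psi_y^2+\psi_y\,\bm b\cdot D\psi+\frac N2|D\psi|^2\right]
+\frac12\oint_{y=y_1}e^{Ny}\left(|D\psi|^2-\alpha\psi_y^2\right)=0 .
\end{equation}
The boundary term is nonnegative because $\alpha<0$. Near $y_{\rm c}$ the quantity $b-\alpha_y/2$ is positive, and elsewhere $-\alpha$ has a positive lower bound. So the coefficient of $\psi_y^2$ has a positive lower bound that is uniform for large $N$. The integrand is then positive definite for large $N$, and $\psi=0$.

Since $y_1$ was arbitrary, we have shown that \emph{for every $l>-1$, an accretion flow with $V=O(r^{-1-\epsilon})$ is the Michel flow}.

\subsection{Asymptotic behavior at infinity for $l\ge0$}

The arguments of this subsection adapt Bochner's method for harmonic functions on spaces of nonnegative curvature \cite{Yau,CCM}. The Ricci tensor of $\hat g$ satisfies
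\begin{equation}
{\rm Ric}(\nabla\Phi,\nabla\Phi)=\frac{l}{r^2}(P-w^2)+O(r^{-3})P .
\end{equation}
This is where the sign of $l$ enters.

Assume that $\limsup V/a<1$. The field $X=\sigma\nabla\Phi$ is divergence free, so
\begin{equation}
\nabla_i(\nabla^k\Phi\,\nabla_kX^i)=H^k{}_i\nabla_kX^i+\sigma\,{\rm Ric}(\nabla\Phi,\nabla\Phi),\qquad
\nabla_kX^i=\mathcal A^{ij}H_{jk}+\sigma_r\nabla_kr\nabla^i\Phi .
\end{equation}
Define $\mathcal L=\sigma^{-1}\nabla_i(\mathcal A^{ij}\nabla_j\,\cdot\,)$. The left side of the first identity equals $\frac12\sigma\mathcal LP+X\cdot\nabla[(\sigma_r/\sigma)\nabla r\cdot\nabla\Phi]$. The term $\sigma_rH(\nabla r,\nabla\Phi)$ occurs on both sides and cancels. By (\ref{interior}), the other terms arising from $\sigma_r$ are $O(r^{-3})P$. We obtain
\begin{equation}\label{bochner}
\tfrac12\mathcal LP=\sigma^{-1}\mathcal A^{ij}H_{ik}H_j{}^k+\frac{l}{r^2}(P-w^2)+O(r^{-3})P .
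\end{equation}

First let $l>0$. Put $P_\infty=\limsup P$, and choose points $x_k$ at radii $r_k\to\infty$ with $P(x_k)\to P_\infty$. By (\ref{interior}), a subsequence of $[\Phi(r_kr,\theta,\phi)-\Phi(x_k)]/r_k$ converges smoothly on compact subsets of the cone $dr^2+r^2d\Omega^2/(1+l)$, $r>0$. The limit satisfies (\ref{bochner}) without the error term. It has $P\le P_\infty$, with equality at a point of the sphere $r=1$.

The strong maximum principle gives $P\equiv P_\infty$ for this limit. Both terms on the right of (\ref{bochner}) then vanish, so the limit is radial and has zero Hessian. The tangential Hessian of a radial function on the cone is $\Phi_r/r$ times the metric. Hence $\Phi_r=0$ and $P_\infty=0$. Thus \emph{for $l>0$, a flow that is subsonic at infinity is at rest at infinity}.

Now let $l\ge0$ and $V\to0$, with no rate assumed. Then $\mathcal A/\sigma=\hat g+o(1)$, and (\ref{nondiv}) gives ${\rm tr}\,H=o(1)|H|+O(r^{-2})V$. A trace-free symmetric $3\times3$ matrix $H_0$ obeys $|H_0e|^2\le\frac23|H_0|^2$ for every unit vector $e$. Since $\nabla P=2H\nabla\Phi$, wherever $P>0$ we have
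\begin{equation}
\frac{|\nabla P|^2}{P}\le\Big(\frac83+o(1)\Big)|H|^2+Cr^{-3}P .
\end{equation}
Together with (\ref{bochner}), this gives for large $r$
\begin{equation}\label{kato}
\mathcal LP^{1/3}\ge\tfrac13P^{-2/3}\left[\Big(2-\frac{16}9-o(1)\Big)|H|^2-Cr^{-3}P\right]\ge-Cr^{-3}P^{1/3}.
\end{equation}
We also have $\nabla\mathcal A=o(1/r)$, so $\mathcal Lr^{-5/6}=(-\frac5{36}+o(1))r^{-17/6}$. Hence there is an $R$, independent of $\delta\in(0,1]$, such that
\begin{equation}\label{super}
(\mathcal L+Cr^{-3})(\delta+r^{-5/6})<0\qquad\text{for }r\ge R .
\end{equation}
The ratio $P^{1/3}/(\delta+r^{-5/6})$ tends to zero at infinity. By (\ref{kato}) and (\ref{super}) it has no positive local maximum in $r>R$, so it is bounded by its maximum on $r=R$. Letting $\delta\to0$ gives
\begin{equation}
V=O(r^{-5/4}).
\end{equation}
The result of section IV\,A now applies. \emph{This proves (A) and (B).}

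\section{Non-spherical accretion for $l<0$}

At large $r$ the $j$th multipole of $L$ has solutions $r^{\nu_j}$ and $r^{-\nu_j-1}$. The velocity of the growing solution tends to zero if $\nu_j<1$, that is, if $\Lambda_j<2$. For the dipole this happens exactly when $l<0$. We show that all such modes extend to solutions of the nonlinear problem. The operator $L$ is of Keldysh type at the sonic sphere. We treat it with a first-order multiplier, as is done for transonic nozzle flows \cite{Kuzmin,WX,BDX}.

We work on the cylinder $[y_0,\infty)\times S^2$, where $y_0=\ln r_0$, with measure $dy\,d\Omega$. Let $Z_0=\partial_y$, and let $Z_1,Z_2,Z_3$ be the rotation generators, so that $\Delta=\sum_{i=1}^3Z_i^2$. A product of $|I|$ of these fields is written $Z^I$. For a weight $\tau$, the space $H^k_\tau$ has norm $\|\psi\|_k=\|e^{-\tau y}\psi\|_{H^k}$. The real spherical harmonics are normalized by $\langle Y_{jm}^2\rangle=1$.

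\subsection{The linearized equation}

Fix $k\ge0$. For a multiplier $\mathcal M=\mu(y)\partial_y-\kappa(y)$ define
\begin{equation}
[g,\psi]_k=\sum_{|I|\le k}\int Z^I(e^{-\tau y}g)\;\mathcal MZ^I(e^{-\tau y}\psi).
\end{equation}
Let $U=Z^I(e^{-\tau y}\psi)$, where $Z^I$ contains $i$ factors $Z_0$. Up to derivatives of order at most $k$,
\[
Z^I(e^{-\tau y}L\psi)=\alpha U_{yy}+\beta_iU_y+\Delta U,\qquad\beta_i=\beta+2\tau\alpha+i\alpha_y .
\]
Take $\mu,\kappa\ge0$, with $\kappa=0$ for $y\le y_{\rm c}$, and integrate by parts as in (\ref{energy}). This produces a nonnegative boundary term at $y_0$, an error $O(\|\psi\|_{k+1}\|\psi\|_k)$, and
\begin{equation}\label{form}
\int\left\{\left[\mu\Big(\beta_i-\frac{\alpha_y}2\Big)-\frac{\alpha\mu_y}2+\kappa\alpha\right]U_y^2+\Big(\frac{\mu_y}2+\kappa\Big)|DU|^2\right\}.
\end{equation}
At $y_{\rm c}$ we have $\beta_i-\alpha_y/2=(i+\frac12)\alpha_y>0$. We can therefore choose $N>0$ so that $\beta_i-\alpha_y/2-N\alpha/2>0$ on $[y_0,y_{\rm c}]$ for all $i\le k$. By continuity this persists up to some $y_2>y_{\rm c}$. Set $\mu=e^{Ny}$ on $[y_0,y_2]$, and cut it off smoothly to zero beyond. Let $\kappa$ be a large constant on $y\ge y_2$, where $\alpha$ has a positive lower bound. Both coefficients in (\ref{form}) are then uniformly positive. Hence, for $\psi\in H^{k+2}_\tau$,
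\begin{equation}\label{garding}
[L\psi,\psi]_k\ge C^{-1}\|\psi\|_{k+1}^2-C\|\psi\|_k^2,\qquad
\|\psi\|_{k+1}\le C\left(\|L\psi\|_k+\|\psi\|_k\right).
\end{equation}

Next we separate variables. The $j$th multipole of $L\psi=g$ is $(A\psi')'-j(j+1)B\psi=Bg$. Its $C^1$ solutions satisfy
\begin{equation}\label{volterra}
\psi(r)=\psi(\rc)+\int_{\rc}^r\frac{dr'}{A(r')}\int_{\rc}^{r'}B\left[j(j+1)\psi+g\right]dr'' .
\end{equation}
Since $A$ has a simple zero, the map $g\mapsto A^{-1}\int_{\rc}^rBg$ is bounded in every $C^k$ norm on compact intervals around $\rc$. For smooth $g$, Picard iteration gives exactly one solution on $[r_0,\infty)$ for each value of $\psi(\rc)$, and this solution is smooth.

Let $R_j$ be the solution with $g=0$ and $R_j(\rc)=1$. From (\ref{AB}) and (\ref{volterra}),
\begin{equation}\label{slope}
R_j'(\rc)=\frac{(1+3\ac^2)\Lambda_j}{2\rc\sqrt\Theta}.
\end{equation}
We have $R_0=1$, and (\ref{volterra}) shows that $R_j$ increases on $r>\rc$ for $j\ge1$. So $R_j$ is not the decaying solution, and it is asymptotic to a positive multiple of $r^{\nu_j}$. The decaying solution $\tilde R_j\sim r^{-\nu_j-1}$ has a logarithmic singularity at $\rc$.

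Let $\tau>-1$ differ from every $\nu_j$. Let $\Pi\psi$ list the coefficients of $\psi(\rc,\cdot)$ on those $Y_{jm}$ with $\nu_j<\tau$. We solve $L\psi=g$, $\Pi\psi=c$, first for smooth $g$ with bounded support and finitely many multipoles.

For a multipole with $\nu_j<\tau$ we use (\ref{volterra}) with the prescribed $\psi(\rc)$. For one with $\nu_j>\tau$ we choose $\psi(\rc)$ to remove the growing solution. On $r>\rc$ this gives
\begin{equation}\label{green}
\psi=-\frac{1}{A(R_j'\tilde R_j-R_j\tilde R_j')}\left[\tilde R_j\int_{\rc}^rR_jBg\,dr'+R_j\int_r^\infty\tilde R_jBg\,dr'\right],
\end{equation}
where the denominator is constant. In particular $|\psi(\rc)|\le C_j\|g\|_0$. In both cases $\psi$ lies in every $H^k_\tau$.

On $[r_0,2\rc]$, Eq.~(\ref{volterra}) bounds $\psi$ and $\psi'$ by $C_j(|\psi(\rc)|+\|g\|_1)$. For large $y$ and $y'$, the variation-of-constants kernels with respect to $dy'$ have the following sizes. If $\nu_j<\tau$, the kernel is $O(e^{\nu_j(y-y')})$ and is supported in $y'<y$. If $\nu_j>\tau$, it is $O(e^{-(\nu_j+1)(y-y')})$ for $y'<y$ and $O(e^{\nu_j(y-y')})$ for $y'>y$. Each becomes integrable on multiplication by $e^{-\tau(y-y')}$. Young's inequality gives $\|\psi\|_0\le C_j(\|g\|_1+|c|)$.

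This bound is needed for only finitely many $j$. Indeed, the part of $\psi$ with $j>j_1$ obeys $\|\psi\|_0\le Cj_1^{-1}\|\psi\|_1$. For large $j_1$, Eq.~(\ref{garding}) with $k=0$ bounds this part by $C\|g\|_0$. Induction on $k$ in (\ref{garding}) now gives
\begin{equation}\label{iso}
\|\psi\|_{k+1}\le C\left(\|L\psi\|_k+|\Pi\psi|\right),\qquad k\ge1 .
\end{equation}
General data follow by density. Finally, each multipole of an $H^2_\tau$ solution of $L\psi=0$ is $C^1$, so it is a multiple of $R_j$.

We conclude that \emph{for $k\ge1$, $g\in H^k_\tau$ and any $c$, there is exactly one $\psi\in H^{k+1}_\tau$ with $L\psi=g$ and $\Pi\psi=c$. It obeys (\ref{iso}). The kernel of $L$ is spanned by the $R_jY_{jm}$ with $\nu_j<\tau$.}

\subsection{The nonlinear solutions}

Write $\Phi=\bar\Phi+\psi$ and $\xi_a=Z_a\psi/r$, with $a=0,\dots,3$. By (\ref{bern}),
\begin{equation}\label{wh}
w=\bar w+f\xi_0,\qquad h^2=\bar h^2-E^2\Big[2\bar w\xi_0+f\xi_0^2+(1+l)\sum_{i=1}^3\xi_i^2\Big].
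\end{equation}
The fluxes $\mathcal F^0=sw-\bar s\bar w$ and $\mathcal F^i=(1+l)s\xi_i$ are smooth in $(1/r,\xi)$ for $0\le1/r\le1/r_0$ and small $\xi$. They vanish at $\xi=0$. Equation (\ref{cont}) is $r(2\mathcal F^0+Z_a\mathcal F^a)=0$. Expanding the derivatives and dividing by $B$, we get
\begin{equation}\label{nonlinear}
L\psi+Q(\psi)\psi=0,\qquad Q(z)=q^{ab}Z_aZ_b+q^aZ_a .
\end{equation}
The coefficients $q$ are smooth functions of $(1/r,Zz/r)$ that vanish when $Zz=0$. We take $q^{ab}$ symmetric, absorbing commutators in $q^a$. We also multiply $Q$ by a cutoff that vanishes near $r_0$ and equals one for $r\ge2M$. This does not change the equation outside the black hole.

Fix $0<\tau<1$ different from every $\nu_j$, and let $\|z\|_5\le\varepsilon$ with $\varepsilon$ small. Because $\tau<1$, the coefficients of $Q=Q(z)$ are $O(\varepsilon)$ in the unweighted space $H^4$, and hence in $C^1$. For $k=3,4$ and $\psi\in H^{k+2}_\tau$ we have
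\begin{equation}\label{Qest}
\|Q\psi\|_{k-1}\le C\varepsilon\|\psi\|_{k+1},\qquad\big|[Q\psi,\psi]_k\big|\le C\varepsilon\|\psi\|_{k+1}^2 .
\end{equation}
The first inequality is the Sobolev product estimate. For the second, Moser's commutator estimate \cite{Taylor} shows that $Z^I(e^{-\tau y}Q\psi)-q^{ab}Z_aZ_bU$ is bounded in $L^2$ by $C\varepsilon\|\psi\|_{k+1}$. The $Z_a$ are divergence free and commute with $\partial_y$, so
\begin{equation}
\int\mu q^{ab}(Z_aZ_bU)U_y=\frac12\int\partial_y(\mu q^{ab})\,Z_aU\,Z_bU-\int Z_a(\mu q^{ab})\,(Z_bU)\,U_y .
\end{equation}
This is $O(\varepsilon)\|\psi\|_{k+1}^2$. One integration by parts gives the same bound for the term containing $\kappa$.

Combining (\ref{garding}) with (\ref{Qest}) gives $\|\psi\|_{k+1}\le C(\|(L+Q)\psi\|_k+\|\psi\|_k)$. Equation (\ref{iso}), one level lower, gives $\|\psi\|_k\le C(\|(L+Q)\psi\|_{k-1}+\varepsilon\|\psi\|_{k+1}+|\Pi\psi|)$. For small $\varepsilon$ it follows that
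\begin{equation}\label{apriori}
\|\psi\|_{k+1}\le C_0\left(\|(L+Q)\psi\|_k+|\Pi\psi|\right),\qquad k=3,4,\quad\psi\in H^{k+2}_\tau .
\end{equation}

To solve $(L+Q)\psi=0$ we regularize $Q$. Let $S_\delta$ act on $e^{-\tau y}\psi$ by $e^{\delta\Delta}$ and by convolution in $y$ with an even mollifier of width $\delta$. In this conjugated form it is symmetric and commutes with every $Z_a$. Because of the cutoff, $Q_\delta=S_\delta QS_\delta$ is well defined for small $\delta$.

The estimates (\ref{Qest}) hold for $Q_\delta$ uniformly in $\delta$. To see this for the second one, move the left factor $S_\delta$ across the pairing. This gives $[QS_\delta\psi,S_\delta\psi]_k$, plus terms pairing $Z^I(e^{-\tau y}QS_\delta\psi)$ with $(S_\delta\mathcal M-\mathcal MS_\delta)U$. In these terms the first factor is $O(\varepsilon\|\psi\|_{k+1})$ in $H^{-1}$. The second is $O(\|\psi\|_{k+1})$ in $H^1$, by Friedrichs' commutator lemma \cite{Taylor}. Thus (\ref{apriori}) holds for $L+\vartheta Q_\delta$, uniformly in $\delta$ and in $0\le\vartheta\le1$.

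Give $\mathcal X=\{\psi\in H^5_\tau:L\psi\in H^4_\tau\}$ the graph norm. By section V\,A, the map $(L,\Pi)$ is an isomorphism from $\mathcal X$ onto the space of data $(g,c)$. Approximating $g$ by smoother functions shows that $H^6_\tau$ is dense in $\mathcal X$. For fixed $\delta$ the operator $Q_\delta:H^5_\tau\to H^4_\tau$ is bounded. So the estimate for $L+\vartheta Q_\delta$ extends to $\mathcal X$ and controls the graph norm.

The method of continuity in $\vartheta$ now gives $\psi_\delta$ with $(L+Q_\delta)\psi_\delta=0$, $\Pi\psi_\delta=c$ and $\|\psi_\delta\|_5\le C_0|c|$. A weak limit as $\delta\to0$ solves
\begin{equation}\label{step}
(L+Q(z))\psi=0,\qquad\Pi\psi=c,\qquad\|\psi\|_5\le C_0|c| .
\end{equation}
This solution is unique by (\ref{apriori}) with $k=3$.

For small $|c|$, the map $z\mapsto\psi$ preserves the ball $\|z\|_5\le C_0|c|$, which is complete in the norm $\|\cdot\|_4$. If $\psi_1,\psi_2$ solve (\ref{step}) for $(z_1,c_1)$ and $(z_2,c_2)$, then
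\begin{equation}
\|\psi_1-\psi_2\|_4\le C_0\big(\|(Q(z_2)-Q(z_1))\psi_2\|_3+|c_1-c_2|\big)\le C|c_2|\,\|z_1-z_2\|_4+C_0|c_1-c_2| .
\end{equation}
The map is therefore a contraction. Its fixed point $\psi^{(c)}$ solves (\ref{nonlinear}) and is Lipschitz in $c$ in the norm $\|\cdot\|_4$. Since $\|Q(\psi^{(c)})\psi^{(c)}\|_3\le C|c|^2$, Eq.~(\ref{iso}) also gives
\begin{equation}\label{first}
\Big\|\psi^{(c)}-\sum_{\nu_j<\tau}\sum_mc_{jm}R_jY_{jm}\Big\|_4\le C|c|^2 .
\end{equation}

By Sobolev embedding, $\psi^{(c)}$ is $C^3$ across the horizon and $|\xi|\le C|c|\,r^{\tau-1}$. So $\bar\Phi+\psi^{(c)}$ is an accretion flow with $V\to0$ and $n\to n_\infty$. The coefficient $c_{00}$ only adds a constant, and we set it to zero. Different values of the remaining coefficients give different tangential velocities on $r=\rc$. Taking $\tau$ close to one, we obtain \emph{a $d$-parameter family of accretion flows with the same state at infinity, non-spherical for $c\ne0$}.

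\subsection{The mass accretion rate}

The rate is continuous in $c$. By the strict form of (\ref{bound}), it is less than $\Mc$ for $c\ne0$. To find the deficit we evaluate (\ref{rate}) on $r=\rc$, where $F_w=0$. From (\ref{crit}), (\ref{second}) and (\ref{wh}),
\begin{equation}
1-\frac{\dot M}{\Mc}=\frac{1-\ac^2+W_{\rm c}}{\ac^2(1+3\ac^2)^2}\langle\psi_r^2\rangle+\frac{(1+l)(1-\ac^2)}{2\ac^2(1+3\ac^2)\rc^2}\langle|D\psi|^2\rangle+O(|c|^3).
\end{equation}
There is no linear term, so only the first-order part of $\psi$ is needed. Inserting (\ref{slope}) and (\ref{first}) gives
\begin{equation}\label{deficit}
\frac{\dot M}{\Mc}=1-\sum_{j,m}\frac{c_{jm}^2}{\ac^2\rc^2}\left[\frac{(1-\ac^2+W_{\rm c})\Lambda_j^2}{4\Theta}+\frac{(1-\ac^2)\Lambda_j}{2(1+3\ac^2)}\right]+O(|c|^3),
\end{equation}
where the sum runs over $j\ge1$ with $\Lambda_j<2$. By continuity, every rate slightly below $\Mc$ occurs. \emph{This proves (C).}

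\subsection{The sharp condition for uniqueness}

Let an accretion flow have $V=O(r^{\omega-1})$ with $0<\omega<1$, so that $\psi=\Phi-\bar\Phi=O(r^\omega)$. No smallness is assumed. For large $r$, Eq.~(\ref{nonlinear}) is a uniformly elliptic linear equation for $\psi$ on the cylinder. By (\ref{interior}), its coefficients are bounded with all their derivatives. Schauder estimates give $Z^I\psi=O(r^\omega)$, and hence $Z^IL\psi=O(r^{2\omega-1})$ for every $I$.

Let $\zeta(r)$ be a cutoff supported at large $r$ and equal to one near infinity. Choose $\tau\in(2\omega-1,\omega)$ different from every $\nu_j$. Section V\,A provides $\tilde\psi\in H^4_\tau$ with $L\tilde\psi=L(\zeta\psi)$. The difference $\zeta\psi-\tilde\psi$ lies in the kernel of $L$ for every weight above $\omega$. Therefore, for some constants $\tilde c_{jm}$,
\begin{equation}\label{expand}
\psi=\sum_{\nu_j\le\omega}\sum_m\tilde c_{jm}R_jY_{jm}+O(r^\tau),
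\end{equation}
and the same expansion holds after applying any $Z_a$.

Let $l<0$, so that $0<\nu_1<1$, and suppose that $V=o(r^{\nu_1-1})$. Then $\psi=o(r^{\nu_1})$, so the dipole coefficients in (\ref{expand}) with $\omega=\nu_1$ vanish. It follows that $V=O(r^{\tau-1})$. If $\tau>0$, we repeat the argument with $\tau$ in place of $\omega$. Only the constant term now appears in the sum. At each step we can arrange that $1-\tau\ge\frac32(1-\omega)$, so $\tau<0$ after finitely many steps. By section IV\,A the flow is the Michel flow.

For sharpness, carry out the construction of section V\,B with a weight $\omega\in(\nu_1,\nu_2)$ so close to $\nu_1$ that $2\omega-1<\nu_1$. For $c\neq0$ the resulting flows are non-spherical. Equation (\ref{expand}) with $\tau<\nu_1$ shows that they have $V=O(r^{\nu_1-1})$. \emph{This proves (D).}

\section{The polytropic solution}

\subsection{Accretion rate for a polytropic gas}

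For $p=Kn^\gamma$ with $1<\gamma\le2$ we have
\begin{equation}
h=m_0+\frac{\gamma K}{\gamma-1}n^{\gamma-1},\qquad a^2=(\gamma-1)\Big(1-\frac{m_0}h\Big),\qquad W=\frac{\gamma-1-a^2}2 .
\end{equation}
Thus (H1) holds with $h_{\min}=m_0$ for every $E>m_0$. The function $h^2/(1+3a^2)$ starts at $m_0^2$ and tends to infinity. Its derivative has the sign of $1+3a^2-3W=(5-3\gamma+9a^2)/2$, which increases with $h$. The function therefore takes the value $E^2$ exactly once, with positive slope, as also shown in \cite{CMS}. This is (H2), so (A)--(D) hold at every ambient temperature.

The critical sound speed is the root in $(0,\gamma-1)$, for $\ac^2$, of $(1+3\ac^2)(\gamma-1-\ac^2)^2=(\gamma-1-a_\infty^2)^2$. Equation (\ref{crit}) takes the form known for the Schwarzschild metric \cite{RBS,ATSL},
\begin{equation}\label{polyrate}
\Mc=\frac{\pi m_0n_\infty M^2}{a_\infty^3}\Big(\frac{\ac}{a_\infty}\Big)^{\frac{5-3\gamma}{\gamma-1}}(1+3\ac^2)^{\frac{3\gamma-2}{2(\gamma-1)}} .
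\end{equation}
For $\gamma<5/3$ and $a_\infty\ll1$ one has $\ac^2\approx2a_\infty^2/(5-3\gamma)$, and (\ref{polyrate}) reduces to the formula of \cite{YGZW} without the factor $(1+l)^{-1/2}$.

For $l\ge0$, Eq.~(\ref{polyrate}) is the rate of every accretion flow at rest at infinity. For $-\frac23\le l<0$ the family in (C) is labeled by the three dipole coefficients, and (\ref{deficit}) becomes
\begin{equation}
\frac{\dot M}{\Mc}=1-\frac{(1+l)|c|^2}{\ac^2\rc^2}\left[(1+l)\frac{\gamma+1-3\ac^2}{5-3\gamma+9\ac^2}+\frac{1-\ac^2}{1+3\ac^2}\right]+O(|c|^3).
\end{equation}
Quadrupoles join the family for $l<-\frac23$, and octupoles for $l<-\frac56$.

\subsection{Compression and temperature at the event horizon}

At the horizon $w=1$, so (\ref{rate}) gives the exact relation
\begin{equation}\label{horizon}
\left\langle\frac{En_{\rm H}}{h_{\rm H}}\right\rangle=\frac{\dot M}{16\pi m_0M^2}.
\end{equation}
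For an ideal gas we also have $T_{\rm H}/T_\infty=(n_{\rm H}/n_\infty)^{\gamma-1}$.

For $l\ge0$ and gas at rest at infinity, $n_{\rm H}$ and $T_{\rm H}$ are uniform over the horizon and independent of $l$. This extends the corresponding conclusion of \cite{YGZW} to all temperatures, without assuming symmetry.

For $l<0$ that conclusion does not extend. Since $n/h$ increases with $n$, Eq.~(\ref{horizon}) shows that each non-spherical flow in (C) is less dense and colder than the Michel flow on part of the horizon.

\section{Conclusions and discussions}

At fixed horizon area, Lorentz breaking leaves the spherical accretion rate unchanged and enters only the angular terms of the flow equation. Its sign then decides uniqueness. For $l\ge0$, gas at rest at infinity can accrete only through the Michel flow. For $l>0$, being subsonic at infinity already forces the gas to be at rest there. For $l<0$, the same ambient state supports a continuum of flows and rates, and $V=o(r^{\nu_1-1})$ is the sharp condition that selects the Michel flow. The Schwarzschild black hole lies exactly at the end of the range of uniqueness.

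Any metric with $-g_{tt}=1/g_{rr}=b_0-2M_0/r$, $b_0>0$, and areal radius $r$ takes the form (\ref{metric}) after a rescaling of $t$, with $1+l=1/b_0$ and $M=M_0/b_0$. Statements (A) and (B) therefore hold for black holes with a global monopole \cite{BV} or a string cloud \cite{GGM}. Statements (A)--(D) apply to the Kalb--Ramond black hole considered in \cite{Cordeiro}, according to the sign of its parameter.

The results concern steady, shock-free potential flows of a test fluid. They do not exclude flows with vorticity or shocks, or supersonic winds. For $l<0$ we have constructed flows near the Michel flow and have not classified those of large amplitude.

Finally, $\nu_1=1+2l/3+O(l^2)$, so the speed of the dipole mode varies as $r^{2l/3}$ for small $l$. For $|l|$ as small as the Solar System bounds of \cite{Casana}, this mode resembles a uniform wind over any astrophysical distance. The dependence on the sign of $l$ is thus a property of the boundary condition at infinity, and it does not by itself give an observational bound on $l$.

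\begin{thebibliography}{99}
\bibitem{Bondi} H. Bondi, Mon. Not. R. Astron. Soc. \textbf{112}, 195 (1952).
\bibitem{Michel} F. C. Michel, Astrophys. Space Sci. \textbf{15}, 153 (1972).
\bibitem{Moncrief} V. Moncrief, Astrophys. J. \textbf{235}, 1038 (1980).
\bibitem{CS} E. Chaverra and O. Sarbach, \emph{Radial accretion flows on static spherically symmetric black holes}, arXiv:1501.01641.
\bibitem{CMS} E. Chaverra, P. Mach and O. Sarbach, \emph{Michel accretion of a polytropic fluid with adiabatic index $\gamma>5/3$: Global flows versus homoclinic orbits}, arXiv:1511.07728.
\bibitem{RBS} C. B. Richards, T. W. Baumgarte and S. L. Shapiro, Mon. Not. R. Astron. Soc. \textbf{502}, 3003 (2021).
\bibitem{ATSL} A. Aguayo-Ortiz, E. Tejeda, O. Sarbach and D. L\'opez-C\'amara, \emph{Spherical accretion: Bondi, Michel and rotating black holes}, arXiv:2102.12529.
\bibitem{PST} L. I. Petrich, S. L. Shapiro and S. A. Teukolsky, Phys. Rev. Lett. \textbf{60}, 1781 (1988).
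\bibitem{BP} V. S. Beskin and Yu. N. Pidoprygora, JETP \textbf{80}, 575 (1995); reviewed in arXiv:astro-ph/0212377.
\bibitem{FR} T. Foglizzo and M. Ruffert, \emph{An analytic study of Bondi--Hoyle--Lyttleton accretion. I. Stationary flows}, arXiv:astro-ph/9604160.
\bibitem{ATH} A. Aguayo-Ortiz, E. Tejeda and X. Hernandez, \emph{Choked accretion: from radial infall to bipolar outflows by breaking spherical symmetry}, arXiv:1909.00884.
\bibitem{Casana} R. Casana, A. Cavalcante, F. P. Poulis and E. B. Santos, Phys. Rev. D \textbf{97}, 104001 (2018).
\bibitem{YGZW} R. Yang, H. Gao, Y. Zheng and Q. Wu, \emph{Effects of Lorentz breaking on the accretion onto a Schwarzschild-like black hole}, arXiv:1809.00605.
\bibitem{CY} Z. Cai and R. Yang, \emph{Accretion of the Vlasov gas onto a Schwarzschild-like black hole}, Phys. Dark Univ. \textbf{42}, 101292 (2023).
\bibitem{Cordeiro} D. S. J. Cordeiro et al., \emph{Accretion dynamics in black holes with spontaneous Lorentz symmetry breaking}, arXiv:2507.22031.
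\bibitem{BC} D. Barrero-Gonz\'alez and A. Cruz-Osorio, \emph{Relativistic spherical accretion in nonrotating black hole spacetimes: Astrophysical implications}, arXiv:2609.38508.
\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order} (Springer, 2001), Chaps.~3, 6 and 13.
\bibitem{Yau} S.-T. Yau, Commun. Pure Appl. Math. \textbf{28}, 201 (1975).
\bibitem{CCM} J. Cheeger, T. H. Colding and W. P. Minicozzi II, Geom. Funct. Anal. \textbf{5}, 948 (1995).
\bibitem{Kuzmin} A. G. Kuz'min, \emph{Boundary Value Problems for Transonic Flow} (Wiley, 2002).
\bibitem{WX} S. Weng and Z. Xin, \emph{Some three dimensional smooth transonic flows for the steady Euler equations with an external force}, arXiv:2404.18110.
\bibitem{BDX} M. Bae, B. Duan and C. Xie, \emph{Classical solutions to a mixed-type PDE with a Keldysh-type degeneracy and accelerating transonic solutions to the Euler--Poisson system}, arXiv:2505.16354.
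\bibitem{Taylor} M. E. Taylor, \emph{Partial Differential Equations III: Nonlinear Equations} (Springer, 2011), Chaps.~13 and 16.
\bibitem{BV} M. Barriola and A. Vilenkin, Phys. Rev. Lett. \textbf{63}, 341 (1989).
\bibitem{GGM} A. Ganguly, S. G. Ghosh and S. D. Maharaj, \emph{Accretion onto a black hole in a string cloud background}, arXiv:1409.7872.
\end{thebibliography}

\end{document}
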